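\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal P}
\newcommand{\pr}{\mathbb P}
\newcommand{\Bex}{B^{\mathrm{ex}}}

\begin{document}

\title[An Exact Count of the Incomparability Window]{Random Width Two
Partially Ordered Sets: An Exact Count of the Incomparability Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar, Crawford, Mossel and Sen showed that in a uniformly random
partial order of width 2, the number of elements incomparable to a random
element has a Rayleigh scaling limit. We give a short, elementary proof,
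which finds the exact distribution for every size of the ground set. It
also corrects a factor of 2 in the original statement.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{width} of a finite poset $P$ is the largest number of pairwise
incomparable elements in $P$. The \emph{incomparability window} $I_P(v)$ of
an element $v$ is the number of elements incomparable to $v$. Brightwell
and Goodall \cite{BG} counted the posets of width 2 asymptotically.
Bhatnagar, Crawford, Mossel and Sen \cite{BCMS} then proved that a typical
window in such a poset on $n$ elements has order $\sqrt n$, and that its
scaling limit is a Brownian excursion evaluated at a uniform time.

Their proof, the only one we know of, first passes to a giant factor of the
poset, whose existence is taken from \cite{BG}. It transfers the uniform
measure to pairs of non-hitting walks, approximates the window by the gap
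between the walks, and uses a symmetrization to make the time of
observation uniform. Fluctuation estimates and an invariance principle for
conditioned walks complete the argument.

We count posets with a distinguished element instead, building each poset
outward from that element. This gives an exact formula, and the limit
theorem reduces to the limit of a ratio of two binomial coefficients. None
of the steps just listed is needed. The only fact about posets that we quote
is Dilworth's theorem.

\subsection{Results}
For $n\ge2$, let $\mu$ be the uniform distribution on the set $\PP_{n,2}$ of
labeled posets of width 2 on $[n]=\{1,\dots,n\}$. Let $P$ have law $\mu$,
and let $U_n$ be an independent uniform element of $[n]$. Write $\Bex$ for
the standard Brownian excursion and $U$ for an independent uniform point of
$[0,1]$.

\begin{theorem}\label{thm:main}
For every $s\ge0$, we have $\pr(I_P(U_n)>s\sqrt n)\to e^{-s^2}$ as
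$n\to\infty$. Equivalently,
\[
\frac{I_P(U_n)}{\sqrt n}\ \overset{D}{\Rightarrow}\ \sqrt2\,\Bex(U),
\]
and the limit has the Rayleigh density $2se^{-s^2}$, $s>0$.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{BCMS} with its constant corrected. (We refer
throughout to the arXiv version.) The limit stated there is
$\Bex(U)/\sqrt2$, with density $8se^{-4s^2}$, which is in fact the limit of
$I_P(U_n)/(2\sqrt n)$. The factor is lost in Section 4.3 of that paper,
where the scaling limit of half the gap between the walks is used for the
whole gap. The result on the average window in its Section 4.2 has the
correct constant $\sqrt2$.
\end{remark}

We deduce Theorem \ref{thm:main} from the following count, in which $[y^m]$
extracts the coefficient of $y^m$.

\begin{theorem}\label{thm:exact}
Let $n\ge2$ and $k\ge0$. The number of pairs $(P,v)$, where $P$ is a poset
on $[n]$ of width at most $2$ and $I_P(v)\ge k$, is $n!\,t_n(k)$, where
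\[
t_n(k)=[y^{n-1-k}]\,(1+y)^{2n-3}R(y),
\qquad
R(y)=\frac{4(1+y)^4}{(2+2y+y^2)^2}.
\]
\end{theorem}

For example, $R(y)=1+2y-y^3+\cdots$ gives $t_3(0)=9$, $t_3(1)=5$ and
$t_3(2)=1$. Indeed, the 18 posets of width at most 2 on three points give 54
pairs, of which 30 have a positive window and 6 have window 2.

\subsection{Definitions and Notation}
From now on, all posets are labeled and have width at most 2. Dilworth's
theorem \cite{Dil} says that such a poset is a union of two disjoint chains.
A \emph{rooted poset} is a pair $(P,v)$ with $v\in P$, and its window is
$I_P(v)$. The \emph{incomparability graph} $G_P$ joins two elements when
they are incomparable. As in \cite{BG}, the posets induced on its connected
components are the \emph{factors} of $P$.

The exponential generating function (EGF) of a class with $e_n$ members on
$[n]$ is $\sum_n e_nz^n/n!$. Let $C=C(z)$ be the Catalan series, defined by
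$C=1+zC^2$, or equivalently by $C=1/(1-zC)$. We put
\begin{equation}\label{eq:y}
y=C-1=zC^2,\qquad\text{so that}\qquad
z=\frac{y}{(1+y)^2},\qquad \frac{dz}{dy}=\frac{1-y}{(1+y)^3}.
\end{equation}

\subsection{Related Models and Methods}
The use of factors and of covers by two chains comes from \cite{BG}. The
staircases of Section \ref{sec:one} are the classical parallelogram
polyominoes, read column by column. Their boundaries are the two walks of
\cite{BCMS}, and Stanley \cite{St} describes this correspondence in terms of
skew diagrams. Adding one column at a time is Temperley's method
\cite{Te,BM}.

The series in Lemma \ref{lem:count} is known in another form. The bijection
of Delest and Viennot \cite{DV} turns columns into peaks of Dyck paths, that
is, leaves of plane trees, and leaves at level $k$ are counted by $y^k$ (see
Deutsch's comment in \cite{OEIS}). We derive it directly. Obtaining a
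Rayleigh law from large powers of a tree series is also classical
\cite{MM,FS}. What we add is that rooting removes all symmetries from the
poset count, and that the other factors contribute only the fixed rational
function $R(y)$.

A 321-avoiding permutation $\pi$ defines a poset of width at most 2 in which
$i$ has window $|\pi(i)-i|$. Uniform permutations of this kind, which weight
posets differently from $\mu$, were studied by Miner and Pak \cite{MP} and by
Hoffman, Rizzolo and Slivken \cite{HRS}. The latter use moderate deviation
estimates for Dyck paths to obtain a Brownian excursion from the
displacements. Their scale, $\sqrt{2n}$, agrees with Theorem \ref{thm:main}.

\subsection{Organization of the Paper and Proof Structure}
\begin{itemize}
\item Section \ref{sec:one} shows that rooted posets with one factor and
window $k$ have EGF $zy^k$.
\item Section \ref{sec:exact} stacks factors to obtain Theorem
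\ref{thm:exact}.
\item Section \ref{sec:limit} takes the limit, which proves Theorem
\ref{thm:main}.
\item Section \ref{sec:concl}, which is not needed for the proof, uses the
same count to answer a question of \cite{BCMS} about neighboring windows.
\end{itemize}

\section{Rooted Posets with One Factor}\label{sec:one}
We describe a poset by recording, for each element of the chain containing
the root, the part of the other chain that is incomparable to it.

\begin{definition}
A \emph{staircase} is a sequence of $p\ge1$ nonempty integer intervals
$[l_1,r_1],\dots,[l_p,r_p]$ with $l_1=1$ and
\[
l_i\le l_{i+1}\le r_i\le r_{i+1}\qquad(1\le i<p).
\]
Its \emph{size} is $p+r_p$, the number of intervals plus the number of
integers they cover. A \emph{$k$-marked staircase} is a staircase with one
distinguished term, which contains exactly $k$ integers.
\end{definition}

\begin{lemma}\label{lem:stair}
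For $k\ge1$, the number of rooted posets on $[n]$ with one factor and window
$k$ is $n!$ times the number of $k$-marked staircases of size $n$.
\end{lemma}

\begin{proof}
Let $(P,v)$ be such a poset. A partition into two chains is a bipartition of
the connected graph $G_P$, so it is unique. Let $a_1\prec\dots\prec a_p$ be
the chain containing $v$, and let $b_1\prec\dots\prec b_q$ be the other. In
the second chain, the elements below $a_i$ form an initial segment and those
above $a_i$ form a final segment. Since $G_P$ has no isolated vertex, there
are $1\le l_i\le r_i\le q$ with
\begin{equation}\label{eq:order}
b_j\prec a_i\iff j<l_i,\qquad\qquad a_i\prec b_j\iff j>r_i.
\end{equation}
By transitivity, $l_i$ and $r_i$ are nondecreasing in $i$. As $b_1$ and $b_q$
are not isolated, $l_1=1$ and $r_p=q$. Finally $l_{i+1}\le r_i$, since
otherwise no edge would leave $\{a_1,\dots,a_i,b_1,\dots,b_{r_i}\}$. Marking
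the interval of $v$, we obtain a $k$-marked staircase of size $n$, together
with a permutation $(a_1,\dots,a_p,b_1,\dots,b_q)$ of $[n]$.

Conversely, given a marked staircase and any permutation, make the $a$'s and
the $b$'s into chains and impose \eqref{eq:order}. This relation is
transitive. Indeed, $a_i\prec b_j\prec a_{i'}$ gives
$l_i\le r_i<j<l_{i'}$, so $i<i'$, and $b_j\prec a_i\prec b_{j'}$ gives
$j<l_i\le r_i<j'$. The other cases are immediate from the monotonicity of
$l_i$ and $r_i$. The incomparability graph is connected, because the
intervals cover $[1,q]$ and consecutive ones meet. With the root placed at
the marked term, the two constructions are mutually inverse.
\end{proof}

\begin{lemma}\label{lem:count}
For $k\ge0$, rooted posets with one factor and window $k$ have EGF $zy^k$.
\end{lemma}

\begin{proof}
If $k=0$, the poset is a single point. For $k\ge1$, by Lemma
\ref{lem:stair}, we must sum $z^{\text{size}}$ over the $k$-marked
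staircases. We start with the marked interval, which contributes $z^{k+1}$,
continue the sequence in both directions, and translate at the end so that
$l_1=1$.

The successor of an interval with $k$ points keeps its top $j$ points, where
$1\le j\le k$, and adds $u\ge0$ new ones. This raises the size by $u+1$. Let
$g_k(z)$ count the continuations to the right, including the empty one, by
the size they add. Then
\[
g_k=1+\sum_{j=1}^k\sum_{u\ge0}z^{u+1}g_{j+u}\qquad(k\ge1).
\]
These equations determine the coefficients of all the $g_k$, by induction on
the degree. They are satisfied by $g_k=C^k$, because
\[
\sum_{u\ge0}z^{u+1}C^{j+u}=\frac{zC^j}{1-zC}=zC^{j+1}=C^j-C^{j-1}
\]
and the sum over $j$ telescopes. Continuations to the left are the mirror
images of continuations to the right, and the two are chosen independently.
The total is $z^{k+1}C^{2k}=zy^k$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
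Let $F(z)$ be the EGF of unrooted posets with one factor. Rooting turns $F$
into $z\,dF/dz$, so summing Lemma \ref{lem:count} over $k$ gives
$dF/dz=1/(1-y)$. By \eqref{eq:y}, $dF/dy=(1+y)^{-3}$. Since $F(0)=0$,
\[
F=\frac12-\frac1{2(1+y)^2},\qquad\text{and hence}\qquad
\frac1{(1-F)^2}=R(y).
\]

An element outside a factor is comparable to all of that factor, and cannot
lie between two incomparable elements. By connectivity, it lies above the
whole factor or below it. Thus of any two factors, one lies entirely below
the other. Conversely, stacking any sequence of one-factor posets gives a
poset of width at most 2 with these factors, and changes no window.

A rooted poset therefore consists of a sequence of factors, a rooted factor,
and a second sequence of factors. Each sequence may be empty and has EGF
$1/(1-F)$. By Lemma \ref{lem:count}, rooted posets with window at least $k$
have EGF
\[
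\frac1{(1-F)^2}\sum_{m\ge k}zy^m=\frac{zy^kR(y)}{1-y}.
\]
Take the coefficient of $z^n$ by Cauchy's formula on a small contour around
$0$, and change variables using \eqref{eq:y}. The result is
\[
\frac1{2\pi\mathrm i}\oint\frac{y^kR(y)}{1-y}\,\frac{dz}{z^n}
=\frac1{2\pi\mathrm i}\oint(1+y)^{2n-3}R(y)\,\frac{dy}{y^{n-k}}
=t_n(k),
\]
as claimed. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:limit}
Write $R(y)=\sum_{j\ge0}c_jy^j$. The poles $-1\pm\mathrm i$ of $R$ have
modulus $\sqrt2>1$, so $\sum_j|c_j|<\infty$ and $\sum_jc_j=R(1)=64/25$. Put
$M_n=\binom{2n-3}{n-1}$. Theorem \ref{thm:exact} says that
\[
\frac{t_n(k)}{M_n}=\sum_{j\ge0}c_j\,\rho_n(k+j),
\quad\text{where}\quad
\rho_n(m)=\frac1{M_n}\binom{2n-3}{n-1-m}
=\prod_{i=0}^{m-1}\frac{n-1-i}{n-1+i}.
\]
We always have $0\le\rho_n(m)\le1$, and for $m=O(\sqrt n)$,
\[
\log\rho_n(m)=-\sum_{i=0}^{m-1}\frac{2i}{n-1}+O\Big(\frac{m^3}{n^2}\Big)
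=-\frac{m^2}{n}+o(1).
\]
By dominated convergence,
\begin{equation}\label{eq:limit}
\frac{t_n(k_n)}{M_n}\to\frac{64}{25}\,e^{-s^2}
\qquad\text{whenever } k_n\ge0 \text{ and } \frac{k_n}{\sqrt n}\to s.
\end{equation}
To pass to width exactly 2, discard the $n\cdot n!$ rooted total orders, all
of which have window $0$. Take $k_n=\lfloor s\sqrt n\rfloor+1$. Since
$n=o(M_n)$, two applications of \eqref{eq:limit} give
\[
\pr\big(I_P(U_n)>s\sqrt n\big)=\frac{t_n(k_n)}{t_n(0)-n}\to e^{-s^2}.
\]

It remains to recognize this as the tail of $\sqrt2\,\Bex(U)$. That is an
observation of Aldous \cite{Al}, also quoted in \cite{BCMS}, and we verify
the constant. The density of $\Bex(t)$ at $x>0$ is
\[
\sqrt{2/\pi}\;x^2\,(t(1-t))^{-3/2}\,e^{-x^2/(2t(1-t))},
\]
see \cite[\S2.9]{IM}. Substitute $w=(2t-1)/\sqrt{t(1-t)}$, for which
$w^2+4=1/(t(1-t))$ and $dw=\frac12(t(1-t))^{-3/2}dt$. Integrating over
$t\in(0,1)$, we find that $\Bex(U)$ has density
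\[
2\sqrt{2/\pi}\;x^2e^{-2x^2}\int_{-\infty}^{\infty}e^{-x^2w^2/2}\,dw
=4xe^{-2x^2}.
\]
Hence $\pr(\sqrt2\,\Bex(U)>s)=e^{-s^2}$. \qed

\section{Conclusions}\label{sec:concl}
Section 6 of \cite{BCMS} asks for the joint law of the amounts by which the
two ends of the window move as one steps along the chain containing the
random element. The count above gives the limit of this law. When
$I_P(U_n)>0$, take the staircase of the factor containing $U_n$, and
re-index it so that the marked interval is $[l_0,r_0]$.

\begin{proposition}
Fix $h\ge1$. With probability tending to $1$, the intervals $[l_i,r_i]$
exist for all $|i|\le h$. The $4h$ increments $l_{i+1}-l_i$ and
$r_{i+1}-r_i$, $-h\le i<h$, and the variable $I_P(U_n)/\sqrt n$ converge
jointly in distribution to independent variables. In the limit, each
increment equals $m\ge0$ with probability $2^{-m-1}$.
\end{proposition}

\begin{proof}
Prescribe the increments. In the proof of Lemma \ref{lem:count}, this fixes
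the first $h$ steps in each direction, and these steps are all allowed once
$k$ exceeds the sum of the increments. Fixing a step that drops $d$ points
and adds $u$ points multiplies the generating function by
\[
z^{u+1}C^{u-d}=y^{u+1}(1+y)^{-(d+1)-(u+1)}.
\]
Let $y^\alpha(1+y)^{-\beta}$ be the product of these $2h$ multipliers. Fix
$s>0$, and let $k_n=\lfloor s\sqrt n\rfloor+1$. For large $n$, the argument
of Section \ref{sec:exact} shows that the number of rooted posets with the
prescribed increments and window at least $k_n$ is
\[
n!\sum_{j\ge0}c_j\binom{2n-3-\beta}{n-1-k_n-\alpha-j}.
\]
Each binomial coefficient is at most $M_n$. For fixed $j$ it is asymptotic
to $2^{-\beta}e^{-s^2}M_n$, by the estimate for $\rho_n$ and $\beta$
applications of $\binom{N-1}{m}=(1-m/N)\binom Nm$. As in Section
\ref{sec:limit}, the event has limiting probability $2^{-\beta}e^{-s^2}$.
The number $2^{-\beta}$ is the product of the stated geometric
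probabilities. These products sum to $1$ and $s>0$ is arbitrary, so the
limits account for all the mass.
\end{proof}

We have not treated the height of the poset, which is the subject of a
separate theorem in \cite{BCMS}. The proof given there takes the height of a
one-factor poset to be the length of the longer of its two chains. This can
fail: the staircase $[1,3],[3,3],[3,3]$ has $p=q=3$, yet its poset contains
the chain $b_1\prec b_2\prec a_2\prec a_3$. The height therefore needs a
different argument. Our method also leaves open the question, raised in
\cite{BCMS}, of the window in width greater than 2, where a factor can have
many partitions into the minimum number of chains.

\end{document}
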